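\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\og}{\overline g}
\newcommand{\oS}{\overline S}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Global convergence of the volume preserving flow]{Global convergence of the volume preserving mean curvature flow in Schwarzschild type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
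We consider the volume preserving mean curvature flow in a class of spherically symmetric asymptotically flat $3$-manifolds which contains the Schwarzschild and Reissner--Nordstr\"om spaces. We prove that every flat flow starting from any bounded region of finite perimeter around the horizon converges exponentially to the centered sphere enclosing the same volume. Nothing is assumed about the size, shape, topology or position of the initial region. In these spaces the foliation of Huisken and Yau is therefore a global attractor, and the bubbling which occurs in Euclidean space cannot persist. The main tool is a one-sided \L ojasiewicz inequality for clusters of possibly touching bubbles near infinity.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long time behaviour of a constrained curvature flow, for arbitrary initial data, outside a spherically symmetric black hole. Let $\B$ be the open unit ball of $\R^3$ and $g^e$ the Euclidean metric. Our ambient spaces are the following.

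\begin{dfn}\label{type}
Let $M=\R^3\setminus\B$ and $\og=U^4g^e$, where $U$ is a positive real analytic function of $|x|^{-1}\in[0,1]$ which equals $1$ at infinity. We say that $(M,\og)$ is of \emph{Schwarzschild type} if
\begin{enumerate}
\item[(i)] the \emph{horizon} $\partial\B$ is minimal, and all other centered coordinate spheres have positive mean curvature;
\item[(ii)] the scalar curvature $\oS$ is a nonincreasing function of $|x|$.
\end{enumerate}
\end{dfn}

The choice $U^2=1+m|x|^{-1}+|x|^{-2}$ gives, up to scaling, every Schwarzschild space of positive mass ($m=2$) and every subextremal Reissner--Nordstr\"om space ($m>2$). These manifolds belong to the class for which Brendle \cite{Br} proved that the centered spheres are the only closed embedded CMC surfaces.

The \emph{volume preserving mean curvature flow} \cite{Hu} moves a closed surface with outward normal velocity
\begin{equation}\label{flow}
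h(t)-H,
\end{equation}
where $H$ is the mean curvature and $h(t)$ is its average. Huisken and Yau used it to construct the CMC foliation which defines the center of mass of an isolated system. Sinestrari and Tenan carried out this construction under optimal decay assumptions.

\begin{thm}[\cite{HY,ST}]
Consider an asymptotically flat $3$-manifold of positive mass which is asymptotically Schwarzschild or, more generally, satisfies the weak Regge--Teitelboim conditions of \cite{ST}. Then every sufficiently large coordinate sphere evolves by \eqref{flow} for all times and converges smoothly to a stable CMC surface.
\end{thm}

This is a local stability result. The proofs show that a class of nearly round and nearly centered surfaces is preserved by the flow. The same is true of the recent work of Gui, Li and Sun \cite{GLS} in Schwarzschild space, where the initial surface is $C^2$-close to a centered sphere. It is natural to ask how large the basin of attraction of the foliation really is.

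A general solution of \eqref{flow} becomes singular, so the question has to be posed for weak solutions. We use \emph{flat flows}, the limits of the minimizing movement scheme of \cite{ATW,LS,MSS}. As is customary for the isoperimetric problem in $M$, the evolving sets are required to contain $\B$. A bounded set of finite perimeter $E\supset\B$ is called a \emph{region}. We write $P(E)$ for the $\og$-area of its boundary and $\Vol(E)$ for the $\og$-volume of $E\setminus\B$. Flat flows exist for all times from every region of positive volume, see Section~\ref{sec:flow}. Let $s$ be the distance from the horizon. Our main result says that the basin of attraction contains everything.

\begin{thm}\label{main}
Let $(M,\og)$ be of Schwarzschild type and let $E_0$ be any region with $V=\Vol(E_0)>0$. Let $\{E(t)\}_{t\ge0}$ be any flat flow starting from $E_0$, or a smooth embedded solution of \eqref{flow} which exists for all times outside the horizon. Let $\{s=s_V\}$ be the centered sphere enclosing volume $V$, and let $I(V)$ be its area. Then there is a constant $C$, depending on the solution, such that
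\[
\sup_{\partial E(t)}|s-s_V|+|P(E(t))-I(V)|\le Ce^{-t/C}\qquad\text{for all }t\ge0.
\]
\end{thm}

Theorem \ref{main} is a parabolic counterpart of Brendle's theorem. It has no Euclidean analogue, because any union of disjoint equal balls is stationary in $\R^3$. There, Julin and Niinikoski \cite{JN} showed that flat flows approach such unions, with centers that may depend on time. Julin, Morini, Oronzio and Spadaro \cite{JMOS} obtained exponential convergence when the balls stay apart. In our setting the mass removes every limit configuration except one.

The scope of the result is complementary to that of \cite{HY,ST}. The initial data are arbitrary, but we do not treat ambient metrics without symmetry, and we prove convergence in Hausdorff distance and in area, not in $C^\infty$. A condition stronger than $\oS\ge0$ is to be expected in any extension, since there are rotationally symmetric ends with $\oS\ge0$ which contain outlying stable CMC spheres \cite{CE1}.

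Let us describe the proof. The dissipation of area provides a sequence of times at which $\delta=\|H-h\|_{L^2}$ tends to zero. At these times the region splits into a nearly round part around the horizon and some clusters of almost Euclidean balls, whose distance $R$ from the horizon diverges. No classification of CMC surfaces can exclude these clusters, since they are critical points at infinity. Moreover, the balls of a cluster may touch and may be joined by any number of small necks. We prove that, if a cluster is present and $P_\infty$ is the limit of the area, then
\begin{equation}\label{key}
P-P_\infty\le C\delta-C^{-1}R^{-6}.
\end{equation}
Along the flow the left-hand side is nonnegative. The first term on the right then forces $R$ to grow at most logarithmically in time. The second term gives $\delta\ge cR^{-6}$. Together these facts contradict the finiteness of the dissipation.

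For a single smooth sphere, the negative term in \eqref{key} is the one found by Lyapunov--Schmidt reduction by Brendle--Eichmair \cite{BE} and Chodosh--Eichmair \cite{CE1}. In Schwarzschild space it is of second order in the mass. Our task is to detect it on a surface with no curvature bound and no control of the topology. Following Montiel--Ros \cite{MR} and \cite{JN}, we use inner parallel surfaces, which separate the balls. The new step is to take the parallel surface at a distance tending to zero and to compare its Minkowski formula with that of the original surface. This bounds the area of the necks by the forces acting on the single balls, and these forces vanish to second order.

We finally mention some related work. Large stable CMC surfaces in asymptotically Schwarzschild spaces are classified in \cite{CE2}. Maggi and Santilli \cite{MS} proved a compactness version of Brendle's theorem which assumes convergence of the perimeters; this is not known a priori along the flow. For regularity and stability of Euclidean flat flows see \cite{AJJ,KL}. \L ojasiewicz inequalities which also control a diverging parameter appear, for bubble trees of maps, in \cite{MRS}.

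\section{Preliminaries}

\subsection{Definitions and basic properties}

We write $\og=ds^2+r(s)^2g_{\Sp^2}$ and $f=r'$. The sphere $\Sp_s$ at distance $s$ from the horizon has mean curvature $H_0(s)=2f/r$, which is a Lipschitz function on $[0,\infty)$. We have
\begin{equation}\label{hess}
\overline\nabla^2s=\tfrac12H_0\,(\og-ds^2),\qquad \overline\nabla X=f\,\mathrm{Id}\quad\text{for }X=r\partial_s.
\end{equation}
The area $I(v)$ of the centered sphere enclosing volume $v>0$ is analytic in $v$, and $I'(v)$ is the mean curvature of that sphere.

By (ii), $\oS\ge0$. The Hawking mass $m(r)=\frac r2(1-f^2)$ satisfies $dm/dr=r^2\oS/4$ and is positive at the horizon. Hence
\begin{equation}\label{expU}
U=1+\frac{m_\infty}{2|x|}+O(|x|^{-2})\qquad\text{with }m_\infty>0.
\end{equation}
Since $\oS=-8U^{-5}\Delta^eU$ is analytic in $|x|^{-1}$, either $\oS\equiv0$ or $\oS\sim c|x|^{-p}$ with $c>0$ and $p\ge4$. We also have
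\begin{equation}\label{gamma}
\gamma:=H_0'+\frac2{r^2}=2\Big(\frac{r''}r+\frac{1-f^2}{r^2}\Big)=\frac{6m}{r^3}-\frac{\oS}2>0.
\end{equation}
Indeed $H_0'(0)\ge0$ and $(r^3\gamma)'=-\frac12r^3\oS{}'\ge0$.

For a surface $\Sigma$ bounding a set, $\nu$ is the outer normal, $A$ the second fundamental form, $d\mu$ the area measure and $\theta$ the angle between $\nu$ and $\partial_s$. A superscript $e$ marks Euclidean quantities, and $B_\varrho(x)$ is a Euclidean ball. Recall that
\begin{equation}\label{conf}
U^2H=H^e+4\,\partial_{\nu^e}\log U.
\end{equation}
We always choose the representative of a region $E$ for which $\partial E$ is the support of the perimeter measure, and we set $\osc E=\max_{\partial E}s-\min_{\partial E}s$.

We need the following known results on closed embedded $C^2$ surfaces in $\R^3$. Here $W(\Sigma)=\frac14\int_\Sigma(H^e)^2d\mu^e$.

\begin{thm}\label{known}
\textup{(a)} \cite{Si} If $\Sigma$ is connected, then $W\ge4\pi$ and $(\operatorname{diam}\Sigma)^2\le C|\Sigma|W$. For $x\in\Sigma$ and $\varrho>0$,
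\[
1\le C\varrho^{-2}|\Sigma\cap B_\varrho(x)|+C\int_{\Sigma\cap B_\varrho(x)}(H^e)^2d\mu^e.
\]
\textup{(b)} \cite{MN,DM1,DM2} If $W(\Sigma_j)\to4\pi$, then for large $j$ the surface $\Sigma_j$ is a topological sphere. Moreover $\int|\mathring A^e|^2d\mu^e=2(W-4\pi)\to0$, and $\Sigma_j$ is $(1+o(1))$-bi-Lipschitz to the round sphere of the same area.

\noindent\textup{(c)} \cite[Thm.~1.2 and Rem.~3.1]{JN} Let $F_j$ be bounded open sets of class $C^2$ with $P^e(F_j)\le C$, $|F_j|\ge C^{-1}$ and $\|H^e-2\|_{L^2(\partial F_j)}\to0$. Then there are a bounded number of points $x_\alpha$, depending on $j$, with mutual distances at least $2$, such that
\[
\textstyle\bigcup_\alpha B_{1-o(1)}(x_\alpha)\subset F_j\subset\bigcup_\alpha B_{1+o(1)}(x_\alpha).
\]
\end{thm}

\noindent\textbf{Constants.} The letters $C$ and $c$ denote positive constants which may vary. When we work with a sequence we often omit its index $j$. Constants are then independent of $j$, and $o(\cdot)$ refers to $j\to\infty$.

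\subsection{Regular pairs}

The sets produced by the minimizing movement scheme belong to the following class.

\begin{dfn}
Let $F$ be an open region and $h\in\R$. The pair $(F,h)$ is \emph{regular} if $\partial F$ is of class $C^1$, is of class $C^2$ away from the horizon, and does not meet the horizon when $h>0$. Its \emph{defect} is $\delta(F,h)=\|H-h\|_{L^2(\partial F\setminus\partial\B)}$.
\end{dfn}

\begin{lem}\label{hbound}
For every $\Lambda>1$ there is $C$ with the following property. If a regular pair satisfies $P(F)\le\Lambda$, $\Lambda^{-1}\le\Vol(F)\le\Lambda$ and $\delta(F,h)\le C^{-1}$, then $C^{-1}\le h\le C$ and $s\ge C^{-1}$ on $\partial F$.
\end{lem}

\begin{proof}
We use the contact set method. The map $(x,t)\mapsto x-t\nu^e(x)$ has Jacobian $|(1-t\kappa^e_1)(1-t\kappa^e_2)|$, where $\kappa_i^e$ are the principal curvatures.

Let $R=\max_{\partial F}|x|\ge1+c$. For $\eta$ small and $y\in B_{\eta R}(0)$, let $x\in\partial F$ be a farthest point from $y$ and let $t=|x-y|$. Then $|x|\ge1+c/2$, $t\le(1+C\eta)|x|$ and $t\kappa_i^e\ge1$. In $\{|x|\ge1+c/2\}$ we have $2+4|x|\partial_{|x|}\log U\ge c'$ by (i) and \eqref{expU}. So \eqref{conf} gives $H\ge c''H^e>0$ at $x$ if $\eta$ is small. The Jacobian at $(x,t)$ is then at most $CR^2H^2$. By the area formula, $(\eta R)^3\le CR^3\int H_+^2\,d\mu$, where the integral is taken off the horizon. If $\delta$ is small, it follows that $h\ge c$. In particular $\partial F$ is a $C^2$ surface which misses the horizon.

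Every $y\in F$ equals $x-t\nu^e(x)$, where $x\in\partial F$ is a nearest point. Here $t\le C$ by the volume bound, and the Jacobian is at most $(1-tH^e/2)_+^2$. Where $H\le h/2$, this is bounded by $C(1+H_-^2)\le C(H-h)^2$. So the points $y$ with $H(x)\le h/2$ fill a volume at most $C\delta^2$. If $h$ is large, the other points fill a volume at most $C/h$. Since $F\supset\B$, we get $h\le C$.

Finally, suppose that $\min_{\partial F}|x|<1+\eta$. If $y\in B_\eta(0)$, a nearest point $x$ satisfies $|x|\le1+3\eta$, $H^e\le2+C\eta$ and $|\nu^e-x|\le C\eta$. Since the horizon is minimal, \eqref{conf} gives $H(x)\le C\eta\le h/2$ for a fixed small $\eta$. Hence $\eta^3\le C\delta^2$, which is false if $\delta$ is small.
\end{proof}

\section{Surfaces of almost constant mean curvature}

\subsection{The component around the horizon}

We first consider sequences which stay in a bounded set.

\begin{prp}\label{core}
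Let $(F_j,h_j)$ be regular pairs with bounded perimeters, whose boundaries lie in a fixed compact subset of $\{s>0\}$. Suppose that $h_j\to h_*>0$ and $\delta_j=\delta(F_j,h_j)\to0$. Then, along a subsequence, $\partial F_j$ is connected and converges in Hausdorff distance to a sphere $\Sp_{s_*}$. With $v_j=\Vol(F_j)$, we have
\[
|P(F_j)-I(v_j)|\le C\delta_j^2,\qquad|h_j-I'(v_j)|\le C\delta_j,\qquad\osc F_j\le C\delta_j^{1/2}.
\]
\end{prp}

\begin{proof}
Write $\Sigma=\partial F_j$. The first three steps are a quantitative form of the argument in \cite{Br}.

\emph{Step 1: filling in the horizon.} Choose $r_0$ larger than the area radius of the horizon and smaller than $\inf_j\min_\Sigma r$. Extend $\oS|_{r>r_0}$ to $[0,r_0]$ by the constant $12m(r_0)/r_0^3$. By \eqref{gamma} the result is nonincreasing. Smooth its jump on a short interval, preserving monotonicity and the integral against $r^2dr$, and call the new function $\tilde S$. Then $\tilde m=\frac14\int_0^rr^2\tilde S\,dr$ satisfies $2\tilde m<r$ and agrees with $m$ beyond that interval. So $(1-2\tilde m/r)^{-1}dr^2+r^2g_{\Sp^2}$ is a smooth metric on $\R^3$ with $f>0$ and nonincreasing scalar curvature, and it equals $\og$ near all the surfaces. In Steps 2 and 3 we work in this metric, keeping the same notation.

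\emph{Step 2: the normal is almost radial.} From $x\in\Sigma$ follow the inward normal geodesic of $f^{-2}\og$. Parametrize it by $\lambda$, where $d\lambda$ is $f$ times the $\og$-length element. Then $|dr/d\lambda|\le1$. Let $\lambda_c(x)\le C$ be the parameter up to which the geodesic minimizes the distance to $\Sigma$, and let $J$ be the ratio of the area elements of the parallel surface and of $\Sigma$. Then
\begin{equation}\label{wvol}
\int_Ff\,dv=\int_\Sigma\int_0^{\lambda_c}J\,d\lambda\,d\mu.
\end{equation}
The parallel surfaces move with velocity $-f\nu$ in the parameter $t$ given by $d\lambda=f^2dt$. The evolution equation of the shape operator therefore gives, for $Y=A/f$ and with a dot denoting $d/d\lambda$,
\[
\dot Y=Y^2+\mathcal K,\qquad\dot J=-J\tr Y,\qquad\mathcal K=f^{-3}\big(f\,\overline{\mathrm{Rm}}(\cdot,\nu)\nu+\overline\nabla^2f\big)\big|_{\nu^\perp}.
\]
(These are the optical equations of the static spacetime with lapse $f$; compare \cite{WWZ}.) If $e$ is a unit vector orthogonal to $\nu$ and $\partial_s$, the formulas for the curvature of a warped product give
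\begin{equation}\label{K}
\tr\mathcal K=-\frac{r\,\oS{}'}{4f^3}\sin^2\theta\ge0,\qquad\mathcal K(e,e)=\frac{\gamma}{2f^2}\sin^2\theta.
\end{equation}
The function $\ell=\sqrt J$ satisfies
\begin{equation}\label{ell}
\ddot\ell=-\tfrac12\big(|\mathring Y|^2+\tr\mathcal K\big)\ell\le0,\qquad\ell(0)=1,\qquad\dot\ell(0)=-\frac{H(x)}{2f(x)}.
\end{equation}
Put $D(x)=\frac{2f(x)}{3h}-\int_0^{\lambda_c}J\,d\lambda$. By \eqref{ell}, $J\le(1-\lambda H(x)/2f(x))_+^2$, and so $D\ge-C(|H-h|+|H-h|^2)$. On the other hand, \eqref{hess} gives $2\int_\Sigma f=\int_\Sigma H\ip X\nu$ and $3\int_Ff=\int_\Sigma\ip X\nu$. Together with \eqref{wvol} this yields
\[
\int_\Sigma D\,d\mu=\frac1{3h}\int_\Sigma(H-h)\ip X\nu\,d\mu\to0.
\]
Therefore $\|D\|_{L^1(\Sigma)}\to0$.

We claim that $\sin\theta(x_j)\to0$ whenever $x_j\in\partial F_j$, $D(x_j)\to0$ and $H(x_j)\to h_*$. We may assume that $x_j$ and $\nu(x_j)$ converge, so that the geodesics converge smoothly. Let $T=\lim2f(x_j)/h_*$. Since $D(x_j)\to0$ and $\ell$ is concave, $\lambda_c\to T$ and $\ell\to1-\lambda/T$ in $C^1([0,T/2])$. By \eqref{ell}, $\int_0^{T/2}(|\mathring Y|^2+\tr\mathcal K)\,d\lambda\to0$, and $\tr Y=-2\dot\ell/\ell$ is bounded on $[0,T/2]$. The traceless part of the equation for $Y$ is $\frac d{d\lambda}\mathring Y=(\tr Y)\mathring Y+\mathring{\mathcal K}$. So $\mathcal K\to0$ in the sense of distributions, and $\mathcal K$ vanishes along the limit geodesic. At its initial point, \eqref{K} and \eqref{gamma} give $\sin\theta=0$. This proves the claim, and it follows that $\int_\Sigma\sin^2\theta\,d\mu\to0$.

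\emph{Step 3: the limit.} Along a subsequence, $F_j\to F_*$ in $L^1$ and the area measures converge weakly to a measure $\mu_*$. Apply the first variation formula to $\phi\,\partial_s$, where $\phi$ is any test function. By \eqref{hess} and Step 2 we get $h_*\cos\theta\,d\mu\rightharpoonup H_0\,\mu_*$. Hence
\[
-D\chi_{F_*}=\lim\nu\,d\mu=h_*^{-1}H_0\,\partial_s\,\mu_*.
\]
So $\chi_{F_*}$ is a nonincreasing function of $s$. That is, $\partial F_*=\Sp_{s_*}$ for some $s_*>0$, and $\mu_*$ is $h_*/H_0(s_*)$ times the area measure of $\Sp_{s_*}$. Since $|D\chi_{F_*}|\le\mu_*$, we have $h_*\ge H_0(s_*)$. As $\delta\to0$, Theorem \ref{known}(a) gives a uniform lower density bound at small scales. Thus $\Sigma\to\Sp_{s_*}$ in Hausdorff distance.

Fix a small $\eta>0$. The geodesics starting from $\{|H-h_*|>\eta\}$ cover a volume $O(\delta^2)$. The others have $\lambda_c\le2f(x)/(h_*-\eta)$, and some of them must come arbitrarily close to the center $r=0$. Since $|dr/d\lambda|\le1$, we find $r(s_*)\le2f(s_*)/(h_*-\eta)$. Therefore $h_*=H_0(s_*)$, the multiplicity of $\mu_*$ is one, and $\int_\Sigma(1-\cos\theta)\,d\mu\to0$.

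\emph{Step 4: the estimates.} We return to the original metric. By Step 3 and \eqref{conf}, $W(\Sigma)\to4\pi$. By Theorem \ref{known}(b), $\Sigma$ is connected, $\int_\Sigma|A|^2\le C$, and $\Sigma$ is $(1+o(1))$-bi-Lipschitz to $\Sp_{s_*}$. In particular its first nonzero Laplace eigenvalue tends to $2/r(s_*)^2$.

The function $\chi=\min\{1,(1-2\cos\theta)_+\}$ vanishes on at least half of $\Sigma$. Its gradient is bounded by $C(1+|A|)$ and vanishes a.e.\ outside $\{0<\cos\theta<\frac12\}$. The Sobolev--Poincar\'e inequality gives $\int\chi^2\le C(\int|\nabla\chi|)^2\le C\int\sin^2\theta$. Let $\bar s$ be the average of $s$ on $\Sigma$ and $w=s-\bar s$. Since $|\nabla w|=\sin\theta$, we obtain
\begin{equation}\label{tilt}
\int_\Sigma(1-\cos\theta)\,d\mu\le C\int_\Sigma|\nabla w|^2d\mu.
\end{equation}
By \eqref{hess}, $\Delta w=H_0(s)(1-\frac12\sin^2\theta)-H\cos\theta$. Hence
\[
\Delta w=H_0(\bar s)-h+H_0'(\bar s)w+O\big(w^2+(1-\cos\theta)+|H-h|\big).
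\]
Multiply by $w$ and integrate. Using $\int w=0$, $\|w\|_\infty\to0$, \eqref{tilt} and \eqref{gamma}, we get
\[
c\|w\|_{H^1}^2\le\int_\Sigma\big(|\nabla w|^2+H_0'(\bar s)w^2\big)d\mu\le o(\|w\|_{H^1}^2)+C\delta\|w\|_{L^2}.
\]
So $\|w\|_{H^1}\le C\delta$. Integrating the equation itself gives $|h-H_0(\bar s)|\le C\delta$. Since $w$ is $1$-Lipschitz on a surface which is bi-Lipschitz to a fixed sphere, $\|w\|_\infty^4\le C\int w^2\le C\delta^2$.

Let $v(s)$ be the volume enclosed by $\Sp_s$, and consider the signed measure $d\varsigma=(4\pi r^2)^{-1}\cos\theta\,d\mu$ on $\Sigma$. By the divergence theorem, $\int d\varsigma=1$ and $\int v(s)\,d\varsigma=v_j$. So $|v_j-v(\bar s)|\le C\delta$, and hence $|h-I'(v_j)|\le C\delta$. Finally, \eqref{tilt} and a Taylor expansion of $I$ at $v_j$ give
\[
P(F)=\int_\Sigma I(v(s))\,d\varsigma+\int_\Sigma(1-\cos\theta)\,d\mu=I(v_j)+O(\delta^2).\qedhere
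\]
\end{proof}

\subsection{Clusters far from the horizon}

Near a distant point, after a scaling and a M\"obius transformation, the metric takes the form considered in the next statement. This is the central estimate of the paper.

\begin{prp}\label{far}
Let $u_j=1+\eps_jq_j$ on $B_{2L}(0)$, where $0<\eps_j\to0$ and $q_j$ converges in $C^3$ to a harmonic polynomial $q(x)=\ip{Qx}x$, with $Q$ symmetric. Suppose that $\Delta^eu_j=-\zeta_j(1+o(1))$ uniformly, for constants $\zeta_j\ge0$. Let $F_j\subset B_L(0)$ be nonempty open sets of class $C^2$ with bounded perimeters, such that $\delta_j=\|H_g-2\|_{L^2(\partial F_j)}\to0$ in the metric $g=u_j^4g^e$. Then, along a subsequence, $F_j$ contains a ball of radius $\frac12$, and there is an integer $N\ge1$ such that
\begin{align}
P_g(F)-2\Vol_g(F)&=N\Big(\frac{4\pi}3-\frac{16\pi}{15}\zeta-\frac27\eps^2\int_{\Sp^2}q^2\Big)+O(\delta)+o(\eps^2+\zeta),\label{farE}\\
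\Vol_g(F)&=\frac{4\pi}3N+O(\delta+\eps^2+\zeta).\label{farV}
\end{align}
\end{prp}

\begin{proof}
In this proof all quantities without a subscript $g$ are Euclidean, and we omit the area element. On $\Sigma=\partial F$ write $H=2(1+k)$ and $a=\frac12|\kappa_1-\kappa_2|$. By the conformal change formula, $k=k_0(x,\nu)+\frac12u^2(H_g-2)$, where
\begin{equation}\label{k0}
k_0=u^2-1-2\partial_\nu\log u=2(u-1-\partial_\nu u)+\eps^2(q^2+2q\,\partial_\nu q)+o(\eps^2).
\end{equation}
Thus $\|k_0\|_{C^2}\le C\eps$, as a function of $(x,\nu)$, and $\|k-k_0\|_{L^2(\Sigma)}\le C\delta$. Minkowski's formula reads
\begin{equation}\label{mink}
P(F)-3|F|=\int_\Sigma k\ip x\nu.
\end{equation}
Since $W(\Sigma)\ge4\pi$, it gives $|F|\ge c$, so Theorem \ref{known}(c) applies. We pass to a subsequence along which the number $N$ of balls is constant and their centers converge. For every unit ball $B=B_1(z)\subset B_{2L}(0)$, Green's formula gives
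\begin{equation}\label{green}
\begin{aligned}
\int_{\partial B}u-3\int_Bu&=\frac12\int_B(1-|x-z|^2)\Delta u=-\frac{4\pi}{15}\zeta+o(\zeta),\\
\int_{\partial B}(u-\partial_\nu u)\nu&=-\int_B(x-z)\Delta u=o(\zeta).
\end{aligned}
\end{equation}

\emph{Step 1: separating the balls.} Let $d=\operatorname{dist}(\cdot,\R^3\setminus F)$, and for $x\in\Sigma$ let $t_c(x)=\sup\{t:d(x-t\nu)=t\}$. Fix $\sigma\in(0,\frac12)$ such that $\{t_c=\sigma\}$ has zero area for all $j$. This excludes only countably many values.

The function $d$ converges uniformly to the distance from the complement of the limit balls. On compact subsets of the punctured balls, the directions to the nearest points of $\Sigma$ converge uniformly to the radial direction. So $\{d>\sigma\}$ has $N$ components, and each is a radial graph which tends in $W^{1,\infty}$ to a ball of radius $\rho=1-\sigma$. Each of its boundary points is touched from outside by a ball of radius $\sigma$, so the graph function is semiconcave. By a diagonal argument all this remains true for $\sigma=\sigma_j\to0$ sufficiently slowly. We fix such a choice.

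Let $z_\alpha$ be the barycenter of the $\alpha$-th component, and let $G_\alpha$ be the dilation of this component about $z_\alpha$ by the factor $1/\rho$. Then
\[
\partial G_\alpha=\{z_\alpha+(1+v_\alpha(\omega))\omega:\omega\in\Sp^2\},\qquad\|v_\alpha\|_{W^{1,\infty}}\to0,\qquad\Big|\int_{\Sp^2}v_\alpha\omega\Big|\le C\|v_\alpha\|_{L^2}^2.
\]
Split $\Gamma=\{t_c>\sigma\}$ into sets $\Gamma_\alpha$ according to the component whose boundary contains $x-\sigma\nu$. For $x\in\Gamma_\alpha$ put
\[
y=z_\alpha+\frac{x-\sigma\nu-z_\alpha}\rho,\qquad\omega=\frac{y-z_\alpha}{|y-z_\alpha|},\qquad p=\ip{x-z_\alpha}\nu.
\]
The map $x\mapsto y$ sends $\Gamma_\alpha$ injectively onto a subset of full measure of $\partial G_\alpha$. Near each point of this subset, $\partial G_\alpha$ is a dilated parallel surface of $\Sigma$, so it is of class $C^2$ and has normal $\nu(x)$. The Jacobian of the map is $J_\sigma/\rho^2$, where
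\[
J_t=(1-t\kappa_1)(1-t\kappa_2)=(1-t(1+k))^2-t^2a^2.
\]
The mean curvature of $\partial G_\alpha$ at $y$ is $H_G=-\rho\,\partial_tJ_t/J_t$ at $t=\sigma$. Therefore
\begin{equation}\label{HG}
\Big(\frac{H_G}2-1\Big)\frac{J_\sigma}{\rho^2}=\frac k\rho+\frac\sigma{\rho^2}(a^2-k^2).
\end{equation}

For the radial graph $G$ of a function $v$, set
\[
\mathcal J(v)=P(G)-2|G|=\int_{\Sp^2}\Big((1+v)\sqrt{(1+v)^2+|\nabla v|^2}-\frac23(1+v)^3\Big).
\]
Mollify $v_\alpha$. By semiconcavity, the mean curvatures of the mollified graphs are bounded below, and they converge almost everywhere to $H_G$. By Fatou's lemma, $\mathcal J'(v_\alpha)\phi\ge\int_{\partial G_\alpha}(H_G-2)\ip\omega\nu\phi$ for $\phi\ge0$. In view of \eqref{HG}, there is a measure $\fm_\alpha\ge0$ on $\Sp^2$ such that, for all Lipschitz $\phi$,
\begin{equation}\label{EL}
\frac12\mathcal J'(v_\alpha)\phi=\int_{\Gamma_\alpha}\Big(\frac k\rho-\frac{\sigma k^2}{\rho^2}\Big)\ip\omega\nu\phi(\omega)+\int\phi\,d\fm_\alpha,\qquad\fm_\alpha(\Sp^2)\ge\frac\sigma2\int_{\Gamma_\alpha}a^2.
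\end{equation}
We measure the necks by $\beta$, and all the errors by $\Theta$, where
\[
\beta=|\Sigma\setminus\Gamma|+\sum_\alpha\fm_\alpha(\Sp^2),\qquad\Theta^2=\eps^2+\zeta+\delta+\beta+\sum_\alpha\|v_\alpha\|_{H^1}^2.
\]
Taking $\phi=1$ in \eqref{EL} shows that $\Theta$ is bounded. We have $\|k\|_{L^2}\le C\Theta$ and $\sigma\int_\Gamma a^2\le2\beta$, so
\begin{equation}\label{jac}
\int_\Gamma\Big|1-\frac{J_\sigma}{\rho^2}\Big|\le C\sigma\Theta.
\end{equation}
Moreover $|x-z_\alpha-\nu|=\rho|y-z_\alpha-\nu|\le C(|v_\alpha|+|\nabla v_\alpha|)(\omega)$. By \eqref{jac}, this gives $\int_{\Gamma_\alpha}|x-z_\alpha-\nu|\le C\Theta$. Since $|y-x|=\frac\sigma\rho|x-z_\alpha-\nu|$, we deduce that
\begin{equation}\label{transfer}
\int_{\Gamma_\alpha}\Phi(x,\nu)=\int_{\partial G_\alpha}\Phi(y,\nu)+o(\Theta)\|\Phi\|_{C^1},\qquad\int_\Gamma\big(|k||p-1|+k^2\big)\le C\Theta^2,
\end{equation}
for any function $\Phi$ of position and normal.

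\emph{Step 2: the shape of each ball.} Fix $\alpha$ and omit it. On $\partial B_1(z)$ write
\[
q(z+\omega)=q_0+q_1+q_2,\qquad q_0=q(z),\quad q_1=\ip b\omega,\quad q_2=\ip{Q\omega}\omega,
\]
with $b=\nabla q(z)$. On $\Gamma_\alpha$ we have $k_0=2\eps(q_0-q_2)(\omega)+o(\eps)$ uniformly. We also have
\[
\mathcal J'(v)\phi=\int_{\Sp^2}\big(\ip{\nabla v}{\nabla\phi}-2v\phi\big)+o(\|v\|_{H^1})\|\phi\|_{H^1}.
\]
So \eqref{EL} and \eqref{jac} give
\[
\int_{\Sp^2}\big(\ip{\nabla v}{\nabla\phi}-2v\phi\big)=4\eps\int_{\Sp^2}(q_0-q_2)\phi+o(\Theta)\|\phi\|_{H^1}+O(\Theta^2)\|\phi\|_\infty.
\]
The function $w=-2q_0-q_2$ solves $-\Delta w-2w=4(q_0-q_2)$. Let $\psi=v-\eps w$, let $\bar\psi$ be its average, and take $\phi=\psi-2\bar\psi$. Since $\|\psi\|_\infty\to0$ and $\|\psi\|_{H^1}\le C\Theta$, we find
\[
\int_{\Sp^2}\big(|\nabla\psi|^2-2(\psi-\bar\psi)^2+2\bar\psi^2\big)=o(\Theta^2).
\]
This quadratic form is coercive on the complement of the first spherical harmonics, and the component of $\psi$ along these is $o(\Theta)$. Hence
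\begin{equation}\label{shape}
\|v_\alpha-\eps w_\alpha\|_{H^1}=o(\Theta).
\end{equation}

\emph{Step 3: the force on each ball.} We claim that
\begin{equation}\label{force}
\int_{\partial G_\alpha}k_0\,\nu=o(\Theta^2).
\end{equation}
Expand the integral about $\partial B_1(z)$ to first order in $v$. The remainder is $O(\eps\Theta^2)$. By \eqref{k0}, \eqref{green} and \eqref{shape}, the integral equals $\eps^2(T_1+2T_2)+o(\Theta^2)$, where
\[
T_1=\int_{\partial B_1(z)}(q^2+2q\,\partial_\nu q)\nu,\qquad T_2=\frac d{dt}\Big|_{t=0}\int_{\operatorname{graph}(tw)}(q-\partial_\nu q)\nu.
\]
Since $w$ is even, only the terms containing $b$ contribute. The averages over $\Sp^2$ of $\omega\otimes\omega$, $q_2\,\omega\otimes\omega$ and $\nabla q_2\otimes\omega$ are $\frac13\mathrm{Id}$, $\frac2{15}Q$ and $\frac25Q$ respectively. The graph of $tw$ has normal $\omega-t\nabla w$ and area element $1+2tw$, to first order. Therefore
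\begin{align*}
T_1&=\int_{\Sp^2}(4q_0q_1+8q_1q_2)\,\omega=4\pi\Big(\frac43q_0b+\frac{16}{15}Qb\Big),\\
T_2&=\int_{\Sp^2}\big(wb-2wq_1\omega+\ip b{\nabla w}\omega+q_1\nabla w\big)=4\pi\Big(-\frac23q_0b-\frac8{15}Qb\Big).
\end{align*}
So $T_1+2T_2=0$, which proves \eqref{force}.

\emph{Step 4: the necks are small.} Take $\phi=1+v_\alpha$ in \eqref{EL}. This variation is a dilation, and $(1+v_\alpha)\ip\omega\nu=(p-\sigma)/\rho$. We obtain
\begin{equation}\label{minkG}
\rho^3\big(P(G_\alpha)-3|G_\alpha|\big)=\int_{\Gamma_\alpha}(\rho k-\sigma k^2)(p-\sigma)+\rho^3\int(1+v_\alpha)\,d\fm_\alpha.
\end{equation}
Next we use the identities
\begin{gather*}
|F|=\rho^3\sum_\alpha|G_\alpha|+\int_\Sigma\int_0^{\min(t_c,\sigma)}J_t\,dt,\qquad\rho^2P(G_\alpha)=\int_{\Gamma_\alpha}J_\sigma,\\
1-3\int_0^\sigma J_t\,dt-\rho J_\sigma=(1-\rho^2)k+\sigma^2(a^2-k^2).
\end{gather*}
Combining them with \eqref{minkG} gives the exact formula
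\begin{equation}\label{exact}
P(F)-3|F|=\int_\Gamma kp-\sigma\int_\Gamma\big(k(p-1)+k^2p\big)+\mathcal N,
\end{equation}
where
\[
\mathcal N=\int_{\Sigma\setminus\Gamma}\Big(1-3\int_0^{t_c}J_t\,dt\Big)+\rho^3\sum_\alpha\int(1+v_\alpha)\,d\fm_\alpha+\sigma^2\int_\Gamma a^2.
\]
On $\Sigma\setminus\Gamma$ we have $0\le\int_0^{t_c}J_t\,dt\le2\sigma(1+k^2)$. Hence $\frac12\beta-o(\Theta^2)\le\mathcal N\le C\beta$. The second integral in \eqref{exact} is $O(\Theta^2)$ by \eqref{transfer}, and it is multiplied by $\sigma\to0$. Comparing \eqref{exact} with \eqref{mink}, we get
\[
\frac\beta2\le\sum_\alpha\Big\langle z_\alpha,\int_{\Gamma_\alpha}k\,\nu\Big\rangle+\int_{\Sigma\setminus\Gamma}k\ip x\nu+o(\Theta^2).
\]
Replacing $k$ by $k_0$ costs $O(\delta)$. After this, the integral over $\Sigma\setminus\Gamma$ is $O(\eps\beta)$, and the sum is $o(\Theta^2)$ by \eqref{transfer} and \eqref{force}. Recalling \eqref{shape}, we conclude that
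\begin{equation}\label{neck}
\beta\le C\delta+o(\Theta^2),\qquad\Theta^2\le C(\eps^2+\zeta+\delta).
\end{equation}

\emph{Step 5: energy and volume.} Write $\approx$ for equality up to $O(\beta)+o(\Theta^2)$. From the formula for $J_\sigma$, and from \eqref{minkG} and \eqref{exact}, we have
\[
P(F)-\sum_\alpha P(G_\alpha)\approx\frac{2\sigma}\rho\int_\Gamma k,\qquad P(F)-3|F|-\sum_\alpha\big(P(G_\alpha)-3|G_\alpha|\big)\approx-\frac\sigma\rho\int_\Gamma k.
\]
One third of the first relation plus two thirds of the second gives
\begin{equation}\label{euclE}
P(F)-2|F|\approx\sum_\alpha\mathcal J(v_\alpha).
\end{equation}
Choose a vector field $Z$ with $\operatorname{div}Z=u^6-1$ and $\|Z\|_{C^1}\le C\eps$. The functionals $P_g-2\Vol_g$ and $P-2|\cdot|$ differ by the boundary integral of $u^4-1-2\ip Z\nu$. So \eqref{euclE} and \eqref{transfer} give
\[
P_g(F)-2\Vol_g(F)\approx\sum_\alpha\big(P_g(G_\alpha)-2\Vol_g(G_\alpha)\big).
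\]
We expand each summand to second order about $B=B_1(z_\alpha)$, using \eqref{shape}. Up to $o(\Theta^2)$, it equals
\[
\frac{4\pi}3+4\Big(\int_{\partial B}u-3\int_Bu\Big)+\eps^2\Big[\int_{\Sp^2}\Big(\frac{|\nabla w|^2}2-w^2-4(q_0-q_2)w\Big)+6\int_{\partial B}q^2-30\int_Bq^2\Big].
\]
In the square bracket, the first integral is $\int_{\Sp^2}(4q_0^2-2q_2^2)$, and the other two add up to $\int_{\Sp^2}(-4q_0^2+\frac{12}7q_2^2)$. So the bracket equals $-\frac27\int_{\Sp^2}q_2^2$. Now \eqref{farE} follows from \eqref{green} and \eqref{neck}.

Finally, subtract \eqref{exact} from \eqref{euclE} to get $|F|=\frac{4\pi}3N-\int_\Gamma k_0+O(\Theta^2)$. With \eqref{k0} and \eqref{transfer}, this gives
\[
\Vol_g(F)=\frac{4\pi}3N+\sum_\alpha\Big(6\int_{B_1(z_\alpha)}(u-1)-2\int_{\partial B_1(z_\alpha)}(u-1-\partial_\nu u)\Big)+O(\Theta^2).
\]
Each summand is $O(\zeta)$ by \eqref{green} and the divergence theorem. This proves \eqref{farV}.
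\end{proof}

For $N=1$, the coefficients in \eqref{farE} agree with the expansion of the reduced area functional in \cite{CE1}.

\subsection{A one-sided \L ojasiewicz inequality}

We now combine the two propositions.

\begin{thm}\label{loj}
Let $(F_j,h_j)$ be regular pairs with $\Vol(F_j)=V>0$, $P(F_j)\to P_\infty<\infty$ and defects $\delta_j\to0$. Let $F_j'$ be the connected component of $F_j$ containing $\B$. Put $F_j''=F_j\setminus F_j'$ and $R_j=\inf_{F_j''}|x|\in[1,\infty]$. Then $R_j\to\infty$, and there is $C$ such that, for all large $j$, we have $F_j'\subset B_C(0)$ and the following holds.
\begin{enumerate}
\item[(i)] If $F_j''=\emptyset$, then $|P(F_j)-I(V)|\le C\delta_j^2$ and $\osc F_j\le C\delta_j^{1/2}$.
\item[(ii)] If $F_j''\ne\emptyset$, then $F_j''\cap B_{R_j+C}(0)$ contains a ball of radius $C^{-1}$, and
\[
P(F_j)-P_\infty\le C\delta_j-C^{-1}R_j^{-6}.
\]
\end{enumerate}
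\end{thm}

\begin{proof}
It is enough to show that every subsequence has a further subsequence for which the statement holds with some $C$. By Lemma \ref{hbound}, we may assume that $h_j\to h_*>0$, and $\partial F_j$ is a $C^2$ surface at a definite distance from the horizon. By \eqref{conf}, $W(\partial F_j)\le C$. So Theorem \ref{known}(a) bounds the number and the diameters of its components.

Along a subsequence, these components form finitely many groups of bounded diameter whose mutual distances diverge, and exactly one group stays bounded. Enclose the groups in disjoint balls, the bounded one together with $\B$. The complement of the balls is connected, unbounded and disjoint from $\partial F_j$, so it is disjoint from $F_j$. Thus $F_j$ splits into one piece for each group. Proposition \ref{core} applies to the bounded piece, which is therefore $F_j'$. This proves (i) and the assertions preceding it.

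Consider one of the other pieces. Choose a point $\xi=\xi_j$ in it, so that $|\xi|\to\infty$, and assume that $\xi/|\xi|\to e$. With $b=\nabla^eU(\xi)/U(\xi)=O(|\xi|^{-2})$, define the M\"obius map
\[
\Psi(y)=\xi+\frac{y+|y|^2b}{1+2\ip by+|b|^2|y|^2}.
\]
Then $\Psi^*\og=\tilde u^4g^e$ and, smoothly on bounded sets,
\[
\tilde u(y)=\frac{U(\Psi(y))}{\sqrt{1+2\ip by+|b|^2|y|^2}}=U(\xi)+\frac12(\nabla^e)^2U(\xi)(y,y)+O(|\xi|^{-4}).
\]
Put $u(y)=\tilde u\big(2y/(hU(\xi)^2)\big)/U(\xi)$. In these coordinates $(h/2)^2\og=u^4g^e$. In this metric the reference value of the mean curvature is $2$, and the defect is unchanged. By \eqref{expU} and the asymptotics of $\oS$, Proposition \ref{far} applies with
\[
\eps=|\xi|^{-3},\qquad\zeta=\frac{\oS(\xi)}{2h^2}\ge0,\qquad q(y)=\frac{m_\infty}{h_*^2}\big(3\ip ey^2-|y|^2\big)\not\equiv0.
\]
In particular each piece contains a ball of definite radius.

Let $N$ be the total number of balls, and let $\Pi_j$ be the sum of $\eps^2+\zeta$ over the pieces. Then $\Pi_j\ge cR_j^{-6}$. Scaling back and summing, we obtain
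\[
P(F_j'')-h_j\Vol(F_j'')\le\frac{16\pi N}{3h_j^2}+C\delta_j-c\,\Pi_j,\qquad\Big|\Vol(F_j'')-\frac{32\pi N}{3h_j^3}\Big|\le C(\delta_j+\Pi_j).
\]
The first relation is an equality up to $o(1)$. Let $v_j=\Vol(F_j')\to v_*>0$, and consider the analytic function
\[
\Xi(v,h)=I(v)+h(V-v)+\frac{16\pi N}{3h^2}.
\]
The last estimates and Proposition \ref{core} give $\Xi(v_*,h_*)=P_\infty$ and
\[
P(F_j)\le\Xi(v_j,h_j)+C\delta_j-c\,\Pi_j,\qquad|\nabla\Xi(v_j,h_j)|\le C(\delta_j+\Pi_j).
\]
By the \L ojasiewicz gradient inequality \cite{Lo}, there is $\vartheta\in(0,1)$ such that $|\Xi-P_\infty|^\vartheta\le C|\nabla\Xi|$ near $(v_*,h_*)$. Therefore $\Xi(v_j,h_j)-P_\infty=o(\delta_j+\Pi_j)$, and (ii) follows.
\end{proof}

\section{Volume preserving mean curvature flow}\label{sec:flow}

\subsection{Definition of the flow and basic estimates}

We use the scheme of Mugnai, Seis and Spadaro \cite{MSS}, with $\B$ as an obstacle. For a region $E$, let $d_E$ be the signed distance from $\partial E$ in $(M,\og)$, negative in $E$.

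\begin{dfn}
Let $E_0$ be a region of volume $V>0$, and let $\tau>0$. For $i\ge1$, let $E_i$ be a minimizer of
\[
P(F)+\frac1\tau\int_{F\setminus\B}d_{E_{i-1}}\,dv+\frac1{\sqrt\tau}|\Vol(F)-V|
\]
among regions $F$. Put $E^\tau(t)=E_{\lfloor t/\tau\rfloor}$. A family $\{E(t)\}_{t\ge0}$ is a \emph{flat flow} starting from $E_0$ if there is a sequence $\tau_j\to0$ such that $E^{\tau_j}(t)\to E(t)$ in $L^1$ for every $t$.
\end{dfn}

Set $\E_i=P(E_i)+\tau^{-1/2}|\Vol(E_i)-V|$ and $\E^\tau(t)=\E_{\lfloor t/\tau\rfloor}$. Comparing $E_i$ with $E_{i-1}$ gives
\begin{equation}\label{diss}
\frac1\tau\int_{E_i\triangle E_{i-1}}|d_{E_{i-1}}|\,dv\le\E_{i-1}-\E_i.
\end{equation}
In particular $P(E_i)\le P(E_0)$ and $|\Vol(E_i)-V|\le\sqrt\tau\,P(E_0)$. The first two estimates in the next lemma are those of \cite{LS,MSS}. We go through the argument because of the metric and the obstacle.

\begin{lem}\label{step}
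For small $\tau$ the minimizers exist. For each $i\ge1$ there is $h_i$ such that $(E_i,h_i)$ is regular, and $\Vol(E_i)=V$ unless $|h_i|=\tau^{-1/2}$. With $C$ independent of $i$ and $\tau$, we have
\begin{gather}
\tau\,\delta(E_i,h_i)^2\le C(\E_{i-1}-\E_i),\qquad\Vol(E_{i+1}\triangle E_i)^2\le C\tau(\E_i-\E_{i+1}),\label{onestep}\\
\osc E_i\le(1+C\tau)\osc E_{i-1}.\label{osc}
\end{gather}
\end{lem}

\begin{proof}
Write $d=d_{E_{i-1}}$. Since $d\to\infty$ at infinity, the direct method gives a minimizer $E_i$ among all sets of finite volume and perimeter containing $\B$.

Suppose that $x\in\partial E_i$ and that $d>K\sqrt\tau$ on $B_{\sqrt\tau}(x)$, with $K>1$. Comparing with $E_i\setminus B_\varrho(x)$ gives, for almost every $\varrho<\sqrt\tau$,
\[
P(E_i;B_\varrho(x))+\frac{K-1}{\sqrt\tau}\Vol(E_i\cap B_\varrho(x))\le\operatorname{area}(E_i\cap\partial B_\varrho(x)).
\]
By the isoperimetric inequality, this implies $|E_i\cap B_\varrho(x)|\ge c\varrho^3$, and then $K\le C$. If $d$ is very negative, we compare with $E_i\cup B_\varrho(x)$ in the same way. Hence $|d|\le C\sqrt\tau$ on $\partial E_i$. In particular $E_i$ is bounded.

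Extend $U$ smoothly and positively to $\B$. Since $\B$ is smooth, every set $F$ of finite perimeter satisfies $P(F\cup\B)\le P(F)+C|\B\setminus F|$. Therefore
\[
P(E_i)\le P(F)+C\tau^{-1/2}|F\triangle E_i|
\]
whenever $F\triangle E_i$ lies in a ball of radius $\sqrt\tau$ centered on $\partial E_i$, whether or not $F$ contains $\B$. By the standard theory of almost minimizers (see \cite{Ma}), $\partial E_i$ is a $C^{1,\alpha}$ surface, and $E_i$ satisfies uniform two-sided volume and perimeter density estimates at scales up to $C\sqrt\tau$.

Away from the horizon, $\partial E_i$ is of class $C^2$ and satisfies
\begin{equation}\label{ELstep}
H=h_i-d/\tau.
\end{equation}
Here $|h_i|\le\tau^{-1/2}$, with equality if $\Vol(E_i)\ne V$. Outward variations are admissible everywhere, so $H\ge h_i-d/\tau$ holds weakly on all of $\partial E_i$. By the comparison principle, if $\partial E_i$ touches the horizon at $x$, then
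\begin{equation}\label{touch}
0\ge h_i-d(x)/\tau\ge h_i.
\end{equation}
Thus $(E_i,h_i)$ is regular.

For dyadic $l\le C\sqrt\tau$, cover $\partial E_i\cap\{l<|d|\le2l\}$ with bounded overlap by balls of radius $cl$ centered on this set. Each ball contains area at most $Cl^2$ of $\partial E_i$. It also contains volume at least $cl^3$ of $E_i\triangle E_{i-1}$, on which $l/2\le|d|\le3l$. Summing gives $\int_{\partial E_i}d^2\le C\int_{E_i\triangle E_{i-1}}|d|$. By \eqref{ELstep} and \eqref{diss}, this is the first estimate in \eqref{onestep}.

For $l\le\sqrt\tau$, the density estimates give $\Vol\{|d_{E_i}|\le l\}\le ClP(E_i)$. So, by \eqref{diss},
\[
\Vol(E_{i+1}\triangle E_i)\le Cl+\frac\tau l(\E_i-\E_{i+1}).
\]
The choice $l^2=\tau(\E_i-\E_{i+1})/\E_0$ gives the second estimate.

Let $s_i^+$ and $s_i^-$ be the maximum and the minimum of $s$ on $\partial E_i$. Then $s-s_{i-1}^+\le d\le s-s_{i-1}^-$. At the extremal points we compare $\partial E_i$ with centered spheres, using \eqref{ELstep}, or \eqref{touch} if $s_i^-=0$. We get
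\[
s_i^+-s_{i-1}^+\le\tau\big(h_i-H_0(s_i^+)\big),\qquad s_i^--s_{i-1}^-\ge\tau\big(h_i-H_0(s_i^-)\big).
\]
Subtracting cancels $h_i$. Since $H_0$ is Lipschitz, \eqref{osc} follows.
\end{proof}

Summing \eqref{onestep} gives, for $\tau\le t<t'$,
\begin{equation}\label{holder}
\Vol(E^\tau(t)\triangle E^\tau(t'))^2\le C(t'-t+\tau)\big(\E^\tau(t)-\E^\tau(t')\big).
\end{equation}
The volume bound gives $s_i^-\le C$. So, by \eqref{osc}, the sets $E^\tau(t)$ are uniformly bounded on bounded time intervals. By compactness and a diagonal argument, flat flows exist from every region of positive volume, and they consist of regions of volume $V$.

The next proposition contains all we need to know about the flow.

\begin{prp}\label{good}
Let $E(t)$ be as in Theorem \ref{main}. There are a number $P_\infty\le P(E_0)$, a strictly decreasing sequence $e_n\to0$ and, for large $n$, regular pairs $(F_n,h_n)$ of volume $V$, with the following properties. If $\Delta_n=e_n-e_{n+1}$, then
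\begin{enumerate}
\item[(a)] $\delta(F_n,h_n)^2\le C\Delta_n$ and $|P(F_n)-P_\infty-e_n|\le C\Delta_n$;
\item[(b)] $\Vol(F_n\triangle E(n))+\Vol(F_n\triangle E(n+1))\le C\sqrt{\Delta_n}$;
\item[(c)] $\osc E(t)\le C(\osc F_n+\Delta_n)$ and $P(E(t))\le P_\infty+e_n$ for $t\in[n+1,n+2]$.
\end{enumerate}
\end{prp}

\begin{proof}
Consider a flat flow. By Helly's theorem we may assume that $\E^{\tau_j}$ converges pointwise to a nonincreasing function $\E$. By lower semicontinuity, $P(E(t))\le\E(t)$. Put
\[
P_\infty=\lim_{t\to\infty}\E(t),\qquad e_n=\E(n)-P_\infty+2^{-n}.
\]
Then $\Delta_n=\E(n)-\E(n+1)+2^{-n-1}>0$.

Fix $n$. For each $j$, choose an index $i$ with $n<i\tau_j\le n+1$ for which $\E_{i-1}-\E_i$ is smallest. By \eqref{onestep}, $\delta(E_i,h_i)^2\le C\Delta_n$ for large $j$. If $n$ is large, Lemma \ref{hbound} gives $|h_i|\le C<\tau_j^{-1/2}$. Hence $\Vol(E_i)=V$ and $P(E_i)=\E_i\in[\E^{\tau_j}(n+1),\E^{\tau_j}(n)]$. We let $(F_n,h_n)$ be this pair, for $j$ sufficiently large depending on $n$. Then (a) holds, and (b) follows from \eqref{holder}. By \eqref{osc}, $\osc E(t)\le C\liminf_j\osc E_i$ for $t\in[n+1,n+2]$. This lower limit is finite, so for large $j$ it is at most $\osc F_n+\Delta_n$. This proves (c).

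For a smooth solution take $\E(t)=P(E(t))$, so that $\E'=-\|H-h\|_{L^2}^2$. Let $F_n=E(t_n)$ and $h_n=h(t_n)$, where $t_n\in[n,n+1]$ minimizes $|\E'|$. Then (a) is clear, and (b) follows from H\"older's inequality. The maximum principle gives $\frac d{dt}\osc E(t)\le C\osc E(t)$, as in the proof of \eqref{osc}, and (c) follows.
\end{proof}

\subsection{Exclusion of bubbles and convergence}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(F_n,h_n)$ and $e_n$ be given by Proposition \ref{good}. By (a), Theorem \ref{loj} applies to this sequence, and we use its notation. By (b) and the Cauchy--Schwarz inequality, for $n\le n'$,
\begin{equation}\label{length}
\Vol(F_n\triangle F_{n'})\le C\sum_{i=n}^{n'}\sqrt{\Delta_i}\le C\sqrt{(n'-n+1)\,e_n}.
\end{equation}

\noindent\textbf{Claim.} For all large $n$ we have $F_n''=\emptyset$.

If $F_n''\ne\emptyset$, then $F_n''\cap B_{R_n+C}(0)$ contains a ball of definite size. For large $n$ and $n'$ this ball is disjoint from $F_{n'}'$. So there is $c_0>0$ such that
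\begin{equation}\label{slow}
F_n''\ne\emptyset,\quad\Vol(F_n\triangle F_{n'})<c_0\quad\Longrightarrow\quad F_{n'}''\ne\emptyset,\quad R_{n'}\le R_n+C.
\end{equation}
Suppose that the claim is false. By \eqref{length} and \eqref{slow} with $n'=n+1$, we then have $F_n''\ne\emptyset$ for all large $n$. Theorem \ref{loj}(ii) and property (a) give
\begin{equation}\label{final}
e_n+R_n^{-6}\le C\sqrt{\Delta_n}.
\end{equation}
The bound on the first term says that $e_{n+1}\le e_n-ce_n^2$, so $e_n\le C/n$. By \eqref{length}, there is $\eta>0$ such that $\Vol(F_n\triangle F_{n'})<c_0$ whenever $n$ is large and $n\le n'\le(1+\eta)n$. Iterating \eqref{slow}, we obtain $R_n\le C\log n$. The bound on the second term in \eqref{final} now gives
\[
\Delta_n\ge c\,(\log n)^{-12}.
\]
This is impossible, since $\sum\Delta_n<\infty$. The claim is proved.

Theorem \ref{loj}(i) therefore applies for all large $n$. With (a), it gives $P_\infty=I(V)$ and $e_n\le C\Delta_n=C(e_n-e_{n+1})$. Thus $e_n$ decays exponentially, and so does $\osc F_n\le Ce_n^{1/4}$. By (c),
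\[
\osc E(t)\le Ce^{-t/C},\qquad P(E(t))\le I(V)+Ce^{-t/C}
\]
for large $t$. After increasing $C$, these bounds hold for all $t\ge0$.

Since $\Vol(E(t))=V$, the value $s_V$ lies between the minimum $s^-$ and the maximum of $s$ on $\partial E(t)$. Hence $|s-s_V|\le Ce^{-t/C}$ on $\partial E(t)$. Finally, the radial projection of $\{s\ge s^-\}$ onto $\Sp_{s^-}$ does not increase area. So $P(E(t))\ge4\pi r(s^-)^2\ge I(V)-Ce^{-t/C}$, and the proof is complete.
\end{proof}

\begin{rem}
The proof gives $P(E_0)\ge P_\infty=I(V)$ for every region $E_0$ of volume $V$. In Schwarzschild space this is the isoperimetric inequality of Bray \cite{Bray}, which is thus recovered by deforming an arbitrary competitor to the minimizer.
\end{rem}

\end{document}
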